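# Measuring the phonon distribution of a trapped ion in optimal time beyond the Lamb-Dicke regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outside the Lamb-Dicke regime, different Fock states of a trapped ion share nearly equal Rabi frequencies, and reconstructions of the phonon distribution become ill-conditioned. We show that testing four carrier and first-sideband couplings within one run removes this problem. For every Lamb-Dicke parameter $\eta\le1$ and every range $n<N$, the resulting filter matrix lies within $\epsilon$ of the identity. At large $N$ the laser time scales as $N^{3/4}\ln(1/\epsilon)$. No protocol using sidebands of bounded order improves the exponent, whereas filters that each use a single order stay exponentially ill-conditioned up to durations of order $N^{5/4}$.

---

The motion of a trapped ion is among the best-controlled quantum oscillators [1]. It can store an encoded qubit [2], and its Fock states sense displacements and frequency shifts with a precision that improves with phonon number [3,4]. Using highly excited states requires a measurement of the phonon distribution whose quality does not deteriorate as the excitation grows.

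Populations are usually inferred from sideband Rabi oscillations [5], composite pulses [6] or dispersive shifts [7]. Beyond the Lamb-Dicke (LD) regime the couplings oscillate with phonon number, so one Rabi frequency no longer identifies a Fock state. Valahu *et al.* [8] recently addressed this by combining composite-pulse filters on three sideband orders, and verified Fock states up to $n=250$. Three issues remain. First, their filters are selected numerically and have no conditioning guarantee: the reported condition number is $1.2\times10^5$ for $n\in[0,69]$ and $8.6\times10^4$ for $n\in[246,255]$. Second, the inversion presupposes a window that contains the state. Third, the shortest duration that permits reliable reconstruction is not known.

Here we resolve these issues within the resolved-sideband model. We prove that four neighbouring couplings identify every Fock state, with a quantitative margin, and we test all four in the same run. This gives a filter matrix with condition number arbitrarily close to one over any range, with no assumption about the state outside that range. We then prove a matching speed limit, and show that filters of the type used in Ref. [8] cannot reach it. The results are analytical, and complete derivations are given in the Supplemental Material (SM).

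We use the filter-function description of Ref. [8]. Setting $j$ accepts the initial state $|{\downarrow},n\rangle$ with probability $F_j(n)$, so its measured probability is

$$
M_j=\sum_{n\ge0}F_j(n)P(n),\qquad P(n)=\langle n|\hat\rho|n\rangle. \tag{1}
$$

Restricting $n$ to a finite range gives the filter matrix $\mathbf F$. The ratio of its extreme singular values, $\mathrm{cond}(\mathbf F)$, measures how strongly inversion amplifies errors.

A laser on the sideband of order $k\ge0$ generates [1]

$$
\hat H_k=\frac{\Omega}{2}e^{-i\phi(t)}\sum_{n\ge0}f_k(n)\,|{\uparrow},n+k\rangle\langle{\downarrow},n|+\mathrm{h.c.}, \tag{2}
$$

$$
f_k(n)=\eta^ke^{-\eta^2/2}\sqrt{\frac{n!}{(n+k)!}}\;L_n^{(k)}(\eta^2). \tag{3}
$$

Here $\Omega$ is the bare Rabi frequency, $\phi(t)$ is the laser phase and $L_n^{(k)}$ is a Laguerre polynomial. The order $-k$ couples $|{\downarrow},n+k\rangle$ to $|{\uparrow},n\rangle$ with the same strength. We take $0<\eta\le1$ throughout.

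We use two further operations, both standard and both treated as ideal. One is a spin flip that does not affect the motion, such as a microwave $\pi$ pulse. The other is mid-circuit spin detection, whose dark outcome $|{\downarrow}\rangle$ leaves the motion intact. Reference [8] uses such detections during state preparation.

The relevant coupling resolution and time scale turn out to be

$$
g_n=\frac{\eta}{\sqrt{n+1}\,\big(1+\eta\sqrt{n+1}\big)^{1/2}},\qquad \tau_n=\frac1{\Omega g_n}. \tag{4}
$$

Thus $\tau_n\approx\sqrt{n+1}/(\eta\Omega)$ in the LD regime, and $\tau_n\approx n^{3/4}/(\sqrt\eta\,\Omega)$ far outside it. Below, $c$ and $C$ are positive constants independent of $\eta$, $\epsilon$ and all phonon numbers. Their values may change from line to line.

Several ingredients of our protocol appear in earlier work. Mallweger *et al.* [6] chained sideband and carrier composite pulses with intermediate detections to suppress false positives in a broad energy window. Their number-resolving scheme requires well-separated sideband Rabi frequencies. Quantum signal processing [9,10] has been used to design Fock-selective operations for Jaynes-Cummings couplings [11]. Ryan *et al.* [12] used it for parity measurement with the exact couplings of one sideband, and derived a speed limit for that sideband. These methods resolve states through a single Rabi frequency, and so inherit its degeneracies.

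Our starting point is that the degeneracies disappear when several couplings are considered jointly. Write $u_n=f_0(n)$ and $v_n=f_1(n)$, with $v_{-1}=0$. Define the *signature* of $|n\rangle$ and the distance between signatures by

$$
\mathbf s(n)=\big(|v_{n-1}|,|u_n|,|v_n|,|u_{n+1}|\big),\qquad d(n,m)=\|\mathbf s(n)-\mathbf s(m)\|_\infty. \tag{5}
$$

We prove that

$$
d(n,m)\ge c\,g_n\qquad\text{for all } m>n\ge0. \tag{6}
$$

Geometrically, the points $(u_n,v_n)$ lie on an inward spiral. The angle separates nearby states, and the radius separates different turns. Taking magnitudes folds the spiral onto itself, but the entries $|v_{n-1}|$ and $|u_{n+1}|$ record the direction of travel and distinguish mirror images.

To read the signature, we use *tests*. A test checks whether one coupling has magnitude close to a design value $b$, at resolution $\delta$. It is passed when its detection is dark, and it comes in two forms.

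- For $b\ge2\delta$ we use a *crossing test*. A composite pulse flips the spin only for couplings near $b$, and is followed by a $\pi$ pulse and detection. Passing on order $k$ takes $|{\downarrow},m\rangle$ to $|{\downarrow},m+k\rangle$.
- For $b<2\delta$ we use a *staying test*. A composite pulse flips the spin only for couplings well above $b$, and is followed by detection. Passing leaves $m$ unchanged.

The filter for target $n$ consists of three steps.

1. Test for $|u_n|$ on the carrier.
2. Test for $|v_{n-1}|$ on the red sideband. If this was a crossing test, repeat it on the blue sideband to restore the phonon.
3. Test for $|v_n|$ on the blue sideband. If this was a crossing test, test for $|u_{n+1}|$ on the carrier, and then repeat the test for $|v_n|$ on the red sideband.

A run is accepted if all its detections, at most six, are dark.

Our main result is the following. For every $N\ge1$ and $0<\epsilon<1/2$, the tests can be designed so that the filters for $0\le n<N$ satisfy

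$$
F_n(n)\ge1-\epsilon,\qquad F_n(m)\le\epsilon\quad\text{for every }m\ne n,\text{ including }m\ge N. \tag{7}
$$

The $N\times N$ filter matrix and the total laser time $T$ of each filter obey

$$
\|\mathbf F-\mathbf I\|_2\le\epsilon,\qquad \mathrm{cond}(\mathbf F)\le\frac{1+\epsilon}{1-\epsilon},\qquad T\le C\,\tau_N\ln\frac1\epsilon. \tag{8}
$$

The same bounds hold for any window within this range. They also hold if each design value is miscalibrated by up to $\delta$, which is of order $g_N$.

No inversion or regularization is therefore needed. Equation (7) gives $|M_n-P(n)|\le\epsilon$ for every motional state, wherever its remaining population lies. For a state supported on $n<N$, the acceptance frequencies $\hat{\mathbf P}$ from $S$ runs per filter satisfy

$$
\mathbb E\|\hat{\mathbf P}-\mathbf P\|_2^2\le\epsilon^2+\frac{1+\epsilon}{S}, \tag{9}
$$

independently of $N$. An accepted run also preserves the phonon number, so the filter heralds $|n\rangle$ whenever $P(n)\gg\epsilon$.

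The duration in Eq. (8) is optimal at fixed $\epsilon$, up to a constant factor. Consider any protocol built from the orders $|k|\le K$, with arbitrary phases and with amplitudes up to $\Omega$. Allow it unlimited operations and measurements on the spin and on ancillas, with feed-forward, provided that only the laser pulses act on the motion. If its total laser time is at most $T$, its acceptance probability satisfies

$$
\Big|\sqrt{F(n+1)}-\sqrt{F(n)}\Big|\le C_K\,\frac{T}{\tau_n}. \tag{10}
$$

Distinguishing $|n\rangle$ from $|n+1\rangle$ with a fixed advantage therefore requires $T\ge c_K\tau_n$. Unlike the single-sideband limit of Ref. [12], this bound covers sequences that switch between orders and move the state along the Fock ladder.

We next compare with *single-order filters*, which apply an arbitrarily modulated pulse on one order $|k|\le K$ and then read out the spin. The order may change from filter to filter, so this class contains the protocol of Ref. [8]. Suppose that $K\ge1$, that $N$ exceeds a constant depending on $K$, and that

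$$
T\le c_K\,\eta\sqrt N\,\tau_N. \tag{11}
$$

Then there are two distributions $P_\pm$, with disjoint supports in $[N/2,N)$, such that every single-order filter of duration at most $T$ gives

$$
|M(P_+)-M(P_-)|\le4e^{-c_KN}. \tag{12}
$$

Telling these distributions apart takes exponentially many runs. Any matrix of $J$ such filters has smallest singular value at most $2\sqrt{JN}\,e^{-c_KN}$. Far outside the LD regime, the threshold in Eq. (11) is of order $\sqrt\eta\,N^{5/4}/\Omega$. It exceeds our duration by a factor of order $\eta\sqrt N$, and no choice of pulse shapes or design algorithm removes this gap.

Equation (8) is a scaling result, and we have not optimized its prefactor, which is large in our construction. Heating also changes $n$ at a rate $\gamma_{\rm h}(2n+1)$, which must be small compared with the inverse sequence duration. In the trap of Ref. [8] this rate is about $100\ \mathrm{s}^{-1}$ at $n=250$, so an implementation there would need faster pulses or less heating.

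At lower phonon numbers the carrier alone is non-degenerate, and an explicit gain is available with the hardware of Ref. [8]. For their parameters and their 3 ms limit, 200 unmodulated carrier pulses give $\mathrm{cond}(\mathbf F)<54$ on $n\in[0,69]$ (see SM). The reported value, obtained with 70 composite pulses, is $1.2\times10^5$.

In summary, four carrier and first-sideband couplings identify every Fock state for $\eta\le1$. Testing them within one run gives a filter matrix arbitrarily close to the identity, in a time that is optimal among protocols of bounded sideband order and polynomially shorter than single-order filters allow.

Natural next steps are to minimize the prefactor by pulse optimization and to determine whether the factor $\ln(1/\epsilon)$ is necessary. It also remains open how much can be gained from sideband orders that grow with $n$, or from direct squeezing of the motion, neither of which Eq. (10) covers.

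## Supplemental Material

### Recurrences and size of the couplings

We write $h_n=\eta/\sqrt{n+1}$ and $r_n=(u_n^2+v_n^2)^{1/2}$. The notation $a\asymp b$ means $cb\le a\le Cb$. The $f_k(n)$ are matrix elements of the unitary $e^{i\eta(\hat a+\hat a^\dagger)}$ up to phases, so $|f_k(n)|\le1$.

The identities $xL_n^{(k+1)}=(n+k+1)L_n^{(k)}-(n+1)L_{n+1}^{(k)}$ and $L_n^{(1)}=L_{n-1}^{(1)}+L_n^{(0)}$ give

$$
f_k(n+1)=\sqrt{1+\tfrac{k}{n+1}}\;f_k(n)-h_nf_{k+1}(n), \tag{SM1}
$$

$$
u_{n+1}=u_n-h_nv_n,\qquad v_n=\sqrt{\tfrac n{n+1}}\;v_{n-1}+h_nu_n. \tag{SM2}
$$

If $r_n$ vanished, running Eq. (SM2) backwards would give $u_0=0$. Hence $r_n>0$.

To follow the radius we use a discrete analogue of Sonin's function, $E_n=u_nu_{n+1}+v_n^2$. The first relation in Eq. (SM2) gives

$$
E_{n-1}-E_n=(h_{n-1}u_n+v_{n-1})v_{n-1}+(h_nu_n-v_n)v_n.
$$

By the second relation, the two brackets equal $\sqrt{(n+1)/n}\,v_n$ and $-\sqrt{n/(n+1)}\,v_{n-1}$. Therefore

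$$
E_{n-1}-E_n=\frac{v_{n-1}v_n}{\sqrt{n(n+1)}}\qquad(n\ge1). \tag{SM3}
$$

The Hilb-type formula [13, Theorem 8.22.4] states that, for fixed $k$ and uniformly in $0<x\le1$,

$$
e^{-x/2}x^{k/2}L_n^{(k)}(x)=\nu^{-k/2}\frac{(n+k)!}{n!}J_k(2\sqrt{\nu x})+O(n^{k/2-3/4}),\qquad \nu=n+\tfrac{k+1}2.
$$

Consequently

$$
f_k(n)=\lambda_{k,n}J_k(2\eta\sqrt\nu)+O(n^{-3/4}), \tag{SM4}
$$

with $\lambda_{k,n}\le1$ and $\lambda_{0,n}=\lambda_{1,n}=1$. The Bessel functions obey $J_0(z)^2+J_1(z)^2\asymp(1+z)^{-1}$ and $|J_k(z)|\le C_k(1+z)^{-1/2}$. The error in Eq. (SM4), and the $O(n^{-1/2})$ difference between the arguments for $k=0$ and $k=1$, are both $o(n^{-1/4})$. This proves, for large $n$,

$$
r_n\asymp\big(1+\eta\sqrt{n+1}\big)^{-1/2},\qquad g_n\asymp h_nr_n,\qquad |f_k(n)|\le C_kr_n. \tag{SM5}
$$

For the finitely many remaining $n$, Eq. (SM5) holds because $r_n$ is continuous and positive on $\eta\in[0,1]$.

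### Separation of the signatures

We first show that signatures are distinct, and then prove Eq. (6) in three regimes.

*Distinctness.* Suppose $\mathbf s(n)=\mathbf s(m)$ with $n<m$. If $v_n=0$, then $n\ge1$ and $u_n\neq0$. Equation (SM2) gives $|v_{n-1}|=\eta|u_n|/\sqrt n$ and $|v_{m-1}|=\eta|u_n|/\sqrt m$, which differ.

Otherwise put $u=u_n$ and $v=v_n\ne0$. Change the overall sign of the couplings near $m$, if necessary, so that $v_m=v$. Then $u_m=\sigma u$ with $\sigma=\pm1$. Define angles with $|\beta|<\alpha\le\pi/2$ by

$$
\sin\alpha=\frac1{\sqrt{n+1}},\qquad \sin\beta=\frac{\sigma}{\sqrt{m+1}}.
$$

By Eq. (SM2), equality of the fourth entries and of the first entries gives

$$
|u-\eta v\sin\alpha|=|u-\eta v\sin\beta|,\qquad
\cos\beta\,|v-\eta u\sin\alpha|=\cos\alpha\,|v-\eta u\sin\beta|.
$$

The first equation forces $\lambda:=\eta u/v=\tfrac12\eta^2(\sin\alpha+\sin\beta)$, which lies in $(0,1)$. The second then becomes $\cos\beta-\cos\alpha=\lambda\sin(\alpha-\beta)$. Dividing by $2\sin\frac{\alpha+\beta}2\sin\frac{\alpha-\beta}2>0$ leaves

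$$
1=\eta^2\cos^2\frac{\alpha-\beta}2,
$$

which is impossible for $\eta\le1$.

*Regime I: $\eta^2(n+1)\le\zeta$.* Here $\zeta\le1/20$ is a small constant, fixed below. For all $j$ we have

$$
u_j=\langle j|\cos\eta(\hat a+\hat a^\dagger)|j\rangle\ge1-\eta^2(j+1).
$$

Also $\sqrt{j+1}\,v_j=\eta\sum_{i\le j}u_i$, so $|v_j|\le\eta\sqrt{j+1}$. Inserting these bounds into Eq. (SM2) gives

$$
v_j-v_{j-1}\ge h_j\big(u_j-\tfrac12\big)\ge\tfrac14h_j\qquad\text{when }\eta^2(j+1)\le\tfrac14.
$$

If $\eta^2(m+1)\le1/4$, it follows that $|v_m|-|v_n|\ge h_{n+1}/4\ge cg_n$.

If $\eta^2(m+1)>1/4$, the argument of $J_0$ in Eq. (SM4) for $u_m$ exceeds $0.9$, and there $|J_0|<0.81$. Since $m+1>1/(4\zeta)$, we can fix $\zeta$ so that the error term is below $0.04$. Then $|u_m|<0.85$ while $u_n\ge0.95$, so $d(n,m)\ge0.1\ge0.1\,g_n$.

*Regime II: $\eta^2(n+1)>\zeta$ and $n\ge n_0$.* The constant $n_0$ is fixed below. Put $h=h_n\le n_0^{-1/2}$ and $r=r_n$, and suppose that $d(n,m)\le\mu hr$ with $\mu\le1/4$.

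Then $r_m\ge r/2$, so Eq. (SM5) gives $m\le Cn$. Throughout $n-1\le j\le m+1$ we therefore have $h_j\asymp h$ and $r_j\asymp r$. Because $nh\ge c$, Eq. (SM2) shows that consecutive values of $u_j$, or of $v_j$, differ by at most $Chr$. These constants depend only on $\zeta$. We now choose a small $\kappa>0$, and then choose $n_0$ and $\mu$ so that $h$ and $\mu$ are sufficiently small multiples of $\kappa^3$.

We use the following observation twice. Let $y_j$ be a real sequence whose increments $y_{j+1}-y_j$, for $n\le j\le m$, have one sign and magnitude at least $\gamma$. Then

$$
\max\Big(\big||y_n|-|y_m|\big|,\ \big||y_{n+1}|-|y_{m+1}|\big|\Big)\ge\gamma. \tag{SM6}
$$

Indeed, $|y_m-y_n|$ and $|y_{m+1}-y_{n+1}|$ are at least $\gamma$. If Eq. (SM6) failed, both $|y_n+y_m|$ and $|y_{n+1}+y_{m+1}|$ would be below $\gamma$. Their difference, which is the sum of the first and last increments, would then have magnitude below $2\gamma$. This is a contradiction.

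There are three cases.

(a) Suppose $|v_j|\le2\kappa r$ for all $j\in[n,m]$. Then $|u_j|\ge cr$ on this interval, and $u_j$ keeps its sign because its steps are small. Equation (SM2) gives $v_j-v_{j-1}=h_ju_j+O(\kappa r/n)$, and the last term is $O(\kappa hr)$. Equation (SM6) applies to $y_j=v_{j-1}$ with $\gamma=chr$. This contradicts $d\le\mu hr$.

(b) Suppose $|v_j|\ge\kappa r$ for all $j\in[n,m]$. Then $v_j$ keeps its sign, and Eq. (SM6) applies to $y_j=u_j$ with $\gamma=c\kappa hr$. This again contradicts $d\le\mu hr$.

(c) Otherwise $|v_j|$ exceeds $2\kappa r$ at one point of $[n,m]$ and is below $\kappa r$ at another. Between these points, at least $c\kappa/h$ consecutive pairs have $v_{j-1}v_j\ge\kappa^2r^2$. Every other pair has

$$
v_{j-1}v_j\ge-\tfrac14(v_j-v_{j-1})^2\ge-Ch^2r^2.
$$

We sum Eq. (SM3) over $n<j\le m$, using $m\le Cn$ and $nh^2\le1$:

$$
E_n-E_m\ge\frac{c\kappa^3r^2}{nh}-Ch^2r^2\ge(c\kappa^3-Ch)\,hr^2. \tag{SM7}
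$$

On the other hand, $\tilde E_j=|u_j||u_{j+1}|+v_j^2$ depends only on the signature, so $|\tilde E_n-\tilde E_m|\le C\mu hr^2$. It differs from $E_j$ only when $u_ju_{j+1}<0$, and then by at most $(u_j-u_{j+1})^2/2\le Ch^2r^2$. Hence

$$
E_n-E_m\le C(\mu+h)\,hr^2,
$$

which contradicts Eq. (SM7).

In all three cases, therefore, $d(n,m)>\mu hr\ge cg_n$.

*Regime III: $\eta^2(n+1)>\zeta$ and $n<n_0$.* Now $\eta$ lies in the compact interval $[\sqrt{\zeta/n_0},1]$. On this interval $r_n\ge c$, and $r_m\to0$ uniformly by Eq. (SM5). Thus $d(n,m)\ge c$ for all $m$ beyond a fixed constant. For each of the finitely many remaining pairs, $d(n,m)$ is continuous in $\eta$ and positive by distinctness. It is therefore bounded below, which completes the proof of Eq. (6).

### Composite-pulse tests

A segment of duration $1/\Omega$ rotates each two-level block of Eq. (2) by an angle equal to its coupling. Transition probabilities depend only on the magnitude $\theta$ of this angle.

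We use the following result [10, Theorems 3 and 5]. Let $X(\theta)$ and $Y(\theta)$ be real trigonometric polynomials of degree at most $D$, with $X$ even, $Y$ odd and $X^2+Y^2\le1$. Then there are laser phases for $2D$ segments such that the flip probability $\Pi$ satisfies

$$
Y(\theta)^2\le\Pi(\theta)\le1-X(\theta)^2. \tag{SM8}
$$

In the notation of Ref. [10], the signal is $\cos(\theta/2)$, $X=\mathrm{Re}\,P$ and $Y=\sin(\theta/2)\,\mathrm{Re}\,Q$. The phases can be computed efficiently [14].

Fix $0<\delta\le1/16$ and an odd integer $q=2p-1\ge7$. Set $L=\lceil\pi^2/\delta\rceil$, and let $G$ be the probability density on $[-\pi,\pi]$ proportional to the Jackson kernel

$$
\left(\frac{\sin(L\theta/2)}{L\sin(\theta/2)}\right)^{2p}.
$$

Its degree is $D=p(L-1)\le\pi^2p/\delta$. The ratio in brackets is at least $2/\pi$ for $|\theta|\le\pi/L$, and its magnitude is at most $\pi/(L|\theta|)$ everywhere on $[-\pi,\pi]$. Integrating these bounds gives

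$$
\int_{|\theta|\ge y}G\,d\theta\le\frac{\pi}{2q}\left(\frac{\pi^2}{2Ly}\right)^{q}\le t(y):=\left(\frac{\delta}{2y}\right)^q. \tag{SM9}
$$

For an interval $I\subset[0,\pi]$, let $w$ be the circular convolution of $G$ with the indicator function of $I$. Choose

$$
X=1-w(\theta)-w(-\theta),\qquad Y=w(\theta)-w(-\theta).
$$

The sum $W=w(\theta)+w(-\theta)$ lies in $[0,1]$, so $X^2+Y^2\le(1-W)^2+W^2\le1$. For $\theta\in[0,\pi]$ and $y\ge\delta$, Eq. (SM8) gives two bounds.

- If $[\theta-y,\theta+y]\subset I$, then $Y\ge2w(\theta)-1\ge1-2t(y)$, so $\Pi\ge1-4t(y)$.
- If $\theta$ is at distance at least $y$ from $I$, it is at least as far from $-I$ on the circle. Then $\Pi\le2W\le2t(y)$.

We take $I=[b-2\delta,b+2\delta]$ for a crossing test and $I=[b+2\delta,\pi]$ for a staying test. For $\theta,b\in[0,3/2]$, both tests satisfy

$$
\Pr(\text{pass})\ge1-4t(\delta)\quad\text{if }|\theta-b|\le\delta,
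$$

$$
\Pr(\text{pass})\le4t\big(|\theta-b|-2\delta\big)\quad\text{if }|\theta-b|\ge3\delta. \tag{SM10}
$$

Each test uses laser time $2D/\Omega\le2\pi^2p/(\Omega\delta)$.

### Analysis of the filter matrix

Choose $\delta$ so that $d(n,m)\ge16\delta$ whenever $n<N$ and $m\ne n$. Since $g_n$ decreases with $n$, Eq. (6) allows $\delta=cg_N$. Let each design value lie within $\delta$ of the corresponding entry of $\mathbf s(n)$.

After each passed test, an input $|{\downarrow},m\rangle$ is again a single basis state. Its phonon number is shifted by an amount independent of $m$, and these shifts sum to zero. The operator describing acceptance is therefore diagonal in the Fock basis, which justifies Eq. (1) for states with coherences. Moreover, $F_n(m)$ is the product of the individual pass probabilities, each evaluated at an entry of $\mathbf s(m)$.

For the target state, Eq. (SM10) gives

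$$
1-F_n(n)\le24\,t(\delta)=24\cdot2^{-q}. \tag{SM11}
$$

For $m\ne n$, write $d=d(n,m)$, and let $d'$ be the largest difference among the entries that are actually tested. If all four are tested, $d'=d$. If the fourth is omitted, then $|v_n|<3\delta$, and Eq. (SM2) with $h_j\le1$ gives

$$
\big||u_{n+1}|-|u_{m+1}|\big|\le d'+|v_n|+|v_m|\le2d'+6\delta.
$$

In either case $d'\ge d/2-3\delta$. Some test therefore has

$$
|\theta-b|-2\delta\ge d/2-6\delta\ge d/8\ge2\delta,
$$

and Eq. (SM10) yields

$$
F_n(m)\le4\left(\frac{4\delta}{d(n,m)}\right)^q\le4\cdot4^{-q}. \tag{SM12}
$$

It remains to bound the row and column sums. The signatures with index below $N$ are $16\delta$-separated in $\mathbb R^4$. Comparing volumes of cubes shows that at most $(2\ell+3)^4\le625\ell^4$ of them lie at a distance in $[16\delta\ell,16\delta(\ell+1))$ from a given one. The bound in Eq. (SM12) is symmetric in $n$ and $m$. Every row sum and every column sum of the absolute entries of $\mathbf F-\mathbf I$ is thus at most

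$$
24\cdot2^{-q}+2500\sum_{\ell\ge1}\ell^4(4\ell)^{-q}\le50\cdot2^{-q}. \tag{SM13}
$$

Take the smallest odd $q$ with $2^q\ge50/\epsilon$. Equations (SM11) and (SM12) then give Eq. (7). The inequality $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$ gives the matrix bounds in Eq. (8). The six tests take laser time at most $12\pi^2p/(\Omega\delta)\le C\tau_N\ln(1/\epsilon)$.

For Eq. (9), the squared bias is $\|(\mathbf F-\mathbf I)\mathbf P\|_2^2\le\epsilon^2$. The total variance is at most $\sum_nM_n/S\le(1+\epsilon)/S$ by Eq. (SM13).

### Speed limit

Constants in this section and the next may depend on $K$. We need two estimates:

$$
|f_k(j)|\le C(j+1)g_j\quad(1\le k\le K),\qquad |f_k(j+1)-f_k(j)|\le Cg_j\quad(0\le k\le K). \tag{SM14}
$$

For $\eta\sqrt{j+1}\ge1$, the first follows from Eq. (SM5). For $\eta\sqrt{j+1}<1$, it follows from

$$
|f_k(j)|\le\big\|(e^{i\eta(\hat a+\hat a^\dagger)}-1)|j\rangle\big\|\le\eta\sqrt{2j+1}.
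$$

The second estimate follows from the first and Eqs. (SM1) and (SM5).

We use a hybrid argument of the kind familiar from query lower bounds [15], applied to a phonon shift localized near $n$:

$$
\hat V=\sum_{j\ge0}\chi(j)\,|j+1\rangle\langle j|,\qquad \chi(j)=\max\Big(0,\,1-\frac{2|j-n|}{n+1}\Big).
$$

It satisfies $\|\hat V\|\le1$, $\hat V|n\rangle=|n+1\rangle$ and $\hat V^\dagger|n+1\rangle=|n\rangle$.

The motional operators in the laser Hamiltonians are $\hat A_k=\sum_jf_k(j)|j+k\rangle\langle j|$ and their adjoints. Set $f_k(i)=0$ for $i<0$. The commutators $[\hat A_k,\hat V]$ and $[\hat A_k^\dagger,\hat V]$ are weighted shifts, whose weight on $|j\rangle$ is

$$
\chi(j)\,[f_k(i+1)-f_k(i)]+f_k(i)\,[\chi(j)-\chi(j')].
$$

Here $(i,j')=(j,j+k)$ for the first commutator and $(i,j')=(j-k,j-k)$ for the second.

A nonzero weight requires $|i-n|\le(n+1)/2+K$. For $i\ge0$ this implies $i+1\asymp n+1$. Equation (SM14) and $|\chi(j)-\chi(j')|\le2k/(n+1)$ then bound the weight by $Cg_n$. The only other nonzero case is $i=-1$ with $k\ge1$. It requires $n+1\le2K$, and its weight is at most $f_k(0)\le\eta\le Cg_n$. The norm of a weighted shift is its largest weight in magnitude, so

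$$
\|[\hat H(t),\hat V]\|\le C\Omega g_n.
$$

Now store all measurement records coherently in ancillas, and measure time by elapsed laser time. Feed-forward makes $\hat H(t)$ block diagonal in the records, which preserves this bound. All other operations commute with $\hat V$. Duhamel's formula for the full unitary $\hat U$ therefore gives $\|[\hat U,\hat V]\|\le C\Omega g_nT$.

The acceptance projector $\hat Q$ also commutes with $\hat V$. Suppressing the fixed initial state of the spin and ancillas, we obtain

$$
\sqrt{F(n+1)}=\|\hat Q\hat U\hat V|n\rangle\|\le\|\hat V\hat Q\hat U|n\rangle\|+C\Omega g_nT\le\sqrt{F(n)}+CT/\tau_n.
$$

Using $\hat V^\dagger$ gives the reverse inequality, and hence Eq. (10). Treating detection as an operation on the spin alone covers every protocol that stops at its first bright outcome, including ours.

### Single-order filters

The argument is a time-bandwidth dimension count, in the spirit of Ref. [16]. Let $a_k(n)$ be the coupling of $|{\downarrow},n\rangle$ on order $k$. By Eq. (SM5),

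$$
|a_k(n)|\le R:=C(1+\eta\sqrt N)^{-1/2}\qquad\text{for } N/2\le n<N,\ |k|\le K.
$$

A single-order filter has the form $F(n)=\varphi(a_k(n))$, where $\varphi(a)$ is the flip probability of a two-level system with coupling $a$. The Dyson series extends the propagator to complex $a$, with norm at most $e^{\Omega T|a|/2}$. Thus

$$
\varphi(a)=U_{\uparrow\downarrow}(a)\,\overline{U_{\uparrow\downarrow}(\bar a)}
$$

is entire and satisfies $|\varphi(a)|\le e^{\Omega T|a|}$.

Put $D=\lfloor N/(4K+2)\rfloor$. For a small enough constant, Eq. (11) implies $e\,\Omega TR\le D/2$. Apply Cauchy's estimate on the circle $|a|=eR$. On $|a|\le R$, the Taylor polynomial of $\varphi$ of degree $D-1$ then has error at most

$$
\sum_{j\ge D}e^{e\Omega TR}e^{-j}\le2e^{-D/2}. \tag{SM15}
$$

Consider the linear equations

$$
\sum_{N/2\le n<N}\xi_n\,a_k(n)^j=0,\qquad 0\le j<D,\quad |k|\le K.
$$

There are at most $1+(2K+1)(D-1)$ independent equations, fewer than the $\lfloor N/2\rfloor$ unknowns. Hence a nonzero real solution exists. Its entries sum to zero, so after rescaling $\xi=P_+-P_-$ for two probability distributions with disjoint supports.

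This vector annihilates the Taylor polynomial of every filter in the class. Equation (SM15) therefore gives $|M(P_+)-M(P_-)|\le4e^{-D/2}$, which is Eq. (12). Over $S$ runs, even with adaptively chosen filters, the outcome distributions differ in total variation by at most $4Se^{-D/2}$. The bound on the smallest singular value follows from $\|\xi\|_2\ge2/\sqrt N$.

### Carrier reconstruction at low phonon numbers

Take $x=\eta^2=0.085^2$ and $\Omega u_0/2\pi=33$ kHz, as in Ref. [8], and write $\omega_n=\Omega u_n$. For $n\le68$, Eq. (SM2) and the alternating series for $L_n^{(1)}$ give

$$
\omega_n-\omega_{n+1}\ge\Omega u_0\,x\left[1-\frac{nx}2+\frac{n(n-1)x^2}{12}-\frac{n(n-1)(n-2)x^3}{144}\right]\ge1158\ \mathrm{s}^{-1}.
$$

The bracket is smallest at $n=68$, where it exceeds $0.7733$.

Use pulse durations $t_\ell=(\ell-\frac12)t_0$, with $t_0=15\ \mu\mathrm s$ and $\ell=1,\dots,200$. All are below 3 ms. The signal

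$$
M(t)=\tfrac12\sum_{n=0}^{69}P(n)\,(1-\cos\omega_nt)
$$

is even in $t$, so these durations supply 400 equally spaced samples. Its normalized frequencies, $0$ and $\pm\omega_nt_0/2\pi$, lie in $[-0.495,0.495]$. They are separated modulo one by at least $\Delta=1/362$.

A Vandermonde matrix with $\Delta$-separated nodes on the unit circle and $J>1+1/\Delta$ rows satisfies [17]

$$
\mathrm{cond}^2\le\frac{J+1/\Delta-1}{J-1/\Delta-1}.
$$

For $J=400$ this equals $761/37$. The Fourier coefficients of $M(t)$ have squared norm $\frac14\big(\sum_nP(n)\big)^2+\frac18\|\mathbf P\|_2^2$. For any real vector $\mathbf P$, this lies between $\frac18\|\mathbf P\|_2^2$ and $\frac{141}8\|\mathbf P\|_2^2$. Hence

$$
\mathrm{cond}(\mathbf F)\le\sqrt{141\cdot761/37}<54.
$$
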